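# On planar regular graphs of degree three without long cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg's condition is stated in a local form, valid for an arbitrary cycle and for a side of any minimal edge cut. From it we construct cyclically 4-edge-connected and cyclically 5-edge-connected cubic planar graphs in which every cycle misses, asymptotically, at least 1/36 and 1/63 of the vertices, respectively. We also show that the shortness exponent of 3-connected cubic planar graphs is at most log 115/log 125.

Throughout, a *map* is a finite, simple, 3-connected plane graph, regular of degree three. As in Grinberg's paper [1], its *quasiconnectivity* $q$ is the least number of edges whose removal leaves two components with at least three vertices each. For $k=4,5$, the condition $q\ge k$ says that the map is cyclically $k$-edge-connected. Write $n$ for the number of vertices of a map and $c$ for the length of its longest cycle. The *shortness coefficient* $\rho_k$ is the lower limit of $c/n$ over maps with $q\ge k$. The *shortness exponent* $\sigma$ is the lower limit of $\log c/\log n$ over all maps.

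Grinberg's condition yields maps with $c<n$ and $q=4$ or $5$. Later work has asked how small $c$ can be. Grünbaum and Malkevitch [2] proved $\rho_4\le 76/77$. Lo and Schmidt [3] lowered this to $359/366$, and Lo, Schmidt, Van Cleemput and Zamfirescu [4] to $37/38$. Zaks [5] proved $\rho_5<1$, and we know of no bound for $\rho_5$ below $85/86$ (see the discussion in [6]). The best bound for the exponent known to us is $\sigma\le\log22/\log23=0.9858\ldots$, due to Grünbaum and Walther [7]. We shall prove, without computer assistance, that
$$\rho_4\le\frac{35}{36},\qquad \rho_5\le\frac{62}{63},\qquad \sigma\le\frac{\log115}{\log125}=0.9827\ldots$$

Consider a 2-connected plane graph $G$ and a cycle $Z$ in it. Give the faces on one side of $Z$ the sign $\varepsilon=+1$, and those on the other side $\varepsilon=-1$. We regard faces as vertices of the dual graph $G'$. An edge of $G'$ is crossed by $Z$ exactly when its ends have opposite signs, and the vertices of either sign induce a connected subgraph of $G'$.

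A *piece* is a nonempty proper set $P$ of vertices of $G$ such that $P$ and its complement both induce connected subgraphs. The duals of the edges with at least one end in $P$ form a plane graph $\Delta$, the *disc* of $P$. Its boundary is the cycle dual to the cut around $P$, and its faces within this boundary correspond to the vertices of $P$. Put
$$W=\sum_{f\in V(\Delta)}\varepsilon(f)\,(\deg_\Delta f-2).$$
For an interior vertex $f$ of $\Delta$, the factor $\deg_\Delta f-2$ is Grinberg's weight of the face $f$.

Let $\Delta^+$ be the subgraph of $\Delta$ induced by the positive vertices, with $v^+$ vertices, $e^+$ edges and $k^+$ components. Let $\mu^+$ count the vertices of $P$ that lie off $Z$ on its positive side. These correspond to the faces of the disc with all corners positive. Define $\Delta^-,v^-,e^-,k^-,\mu^-$ likewise.

Suppose that $Z$ has a vertex outside $P$. Since $Z$ is connected and does not meet $\Delta^+$, it lies in the face of $\Delta^+$ that contains the outside of the disc. No other face of $\Delta^+$ contains a negative vertex. Indeed, a path in $\Delta$ from such a vertex to the first positive vertex would be crossed by $Z$ within that face. Hence the other faces of $\Delta^+$ are precisely the $\mu^+$ faces with all corners positive. The same holds for $\Delta^-$, and Euler's formula gives
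$$v^\pm-e^\pm+\mu^\pm=k^\pm .$$
Edges with ends of opposite signs cancel in the signed sum of degrees, so $W=2(e^+-v^+)-2(e^--v^-)$. Therefore
$$W=2(\mu^+-\mu^-)-2(k^+-k^-).\qquad(1)$$

Let $t$ be the number of edges of $Z$ leaving $P$, that is, the number of sign changes around the boundary of $\Delta$. Every component of $\Delta^\pm$ meets this boundary. Otherwise it would contain all vertices of $G'$ of its sign, whereas a vertex of $Z$ outside $P$ lies on faces of both signs that are not interior to $\Delta$. So for $t>0$,
$$1\le k^+\le t/2,\qquad 1\le k^-\le t/2.\qquad(2)$$
We have proved the following.

**Theorem 1.** *Let $P$ be a piece of a 2-connected plane graph, and let $Z$ be a cycle with vertices both in and outside $P$. Then (1) and (2) hold. In particular, $Z$ misses at least $(|W|-t+2)/2$ vertices of $P$, and a Hamiltonian cycle satisfies $|W|\le t-2$ on every piece.*

Three remarks are in order. First, if $Z$ is Hamiltonian and $P$ contains all vertices but one, then $\Delta=G'$ and $t=2$. Thus $W=0$, which is Grinberg's theorem.

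Secondly, for maps the last condition is also sufficient. If a signing of the faces satisfies it on every piece, then the border between the two signs meets every minimal cut. The border is therefore connected and spanning. Its degrees are even, so it is a Hamiltonian cycle.

Thirdly, (1) is an Euler count of the same kind as the extensions of Grinberg's formula by Gehner, Shimamoto, Zaks, and Brinkmann and Zamfirescu (see [8]). Applying such counts behind small cuts is also an old device. The new bounds come from the way in which we make the equations of different pieces conflict.

Call a disc *complete* if $Z$ contains every vertex of its piece. If all interior vertices of a complete disc have degree 5 or 8, then (1) reduces to
$$\sum_{f\text{ on the boundary}}\varepsilon(f)\,(\deg_\Delta f-2)\equiv k^+-k^- \pmod 3.\qquad(3)$$
If its boundary has length at most five, then $k^\pm\in\{1,2\}$ by (2), so (3) determines $k^+-k^-$.

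Following [1], we build the dual triangulation $G'$ instead of the map. The dual of a simple triangulation has $q\ge4$ if every 3-cycle of the triangulation bounds a face. It has $q\ge5$ if, in addition, every 4-cycle has a chord.

Fix a simple plane triangulation $\Gamma$ with $e$ edges, and an even number $m\ge6$. Each edge of $\Gamma$ will be replaced by a *chain* of $m$ cells placed side by side. All cells of a chain contain both ends of the replaced edge, and non-consecutive cells have nothing else in common. Given a cycle $Z$, there are two kinds of chains:

a) the two ends have the same sign;

b) the two ends have opposite signs.

Every triangle of $\Gamma$ has an edge whose ends have the same sign. Hence at least $e/3$ chains are of kind a). For these chains we use one observation:

$(*)$ *If both ends of a chain are positive, and every complete cell contains a positive path between them, then at most three cells of the chain are complete.*

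Indeed, suppose that cells $i<j<k<l$ are complete. The paths in cells $i$ and $k$ form a positive cycle that separates cell $j$ from cell $l$. But $Z$ visits both of these cells and cannot cross a positive cycle.

In the next two constructions we may assume that $Z$ has more than 42 vertices, since shorter cycles satisfy the asserted bounds. Then $Z$ is not contained in one cell.

We begin with $q=4$. Delete an edge $pp'$ of the icosahedron, leaving a quadrilateral face $ApMp'$. In this face add, in order,

- a vertex $x$ adjacent to $A,p,M$;
- a vertex $x'$ adjacent to $A,p',M$;
- a vertex $C$ adjacent to $x,M,x'$.

The result is a disc $Y$ with 24 triangles and chordless boundary $AxCx'$. Each added vertex was joined to an induced path, so every 3-cycle of $Y$ bounds a face. The vertex $M$ has degree 8, and all other interior vertices have degree 5. The degrees of $A,x,C,x'$ are $7,4,3,4$.

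The disc $Y-C$ also occurs in the recent counterexamples of Jung and Makarov to the Albertson–Berman conjecture on induced forests. Makarov attaches three copies of that gadget to a triangle; see [9].

For a complete copy of $Y$, congruence (3) reads
$$2\varepsilon(A)+2\varepsilon(x)+2\varepsilon(x')+\varepsilon(C)\equiv k^+-k^-\pmod 3.\qquad(4)$$
Choose the signs so that $A$ is positive.

Suppose that $C$ is positive too. If $x$ or $x'$ is positive, it gives a positive path from $A$ to $C$. If both are negative, (4) gives $k^+-k^-=-1$, so $k^+=1$. Thus $Y$ contains a positive path from $A$ to $C$ in either case.

Suppose that $C$ is negative. Then $t=2$, so $k^+=k^-=1$, and (4) gives $\varepsilon(x)+\varepsilon(x')\equiv1 \pmod 3$. Thus both $x$ and $x'$ have the sign of $C$.

Now put a new vertex in each face of $\Gamma$, join it to the three corners, and erase the edges of $\Gamma$. Each erased edge leaves a quadrilateral. Divide it into $m$ quadrilaterals by $m-1$ new paths of length two between the ends of that edge. The resulting skeleton is simple and bipartite. Fill each of its faces with a copy of $Y$, placing $A$ and $C$ at the two vertices of $\Gamma$ and interchanging them from each copy in a chain to the next. These copies are the cells.

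The skeleton has no triangles, so each cell is an induced subgraph and every 3-cycle lies in one cell. Hence every 3-cycle bounds a face. The dual is therefore a map with $q\ge4$ and $24me$ vertices.

By $(*)$, a chain of kind a) has at least $m-3$ incomplete cells. In a chain of kind b), two consecutive cells cannot both be complete, since the middle vertex of their common side would need both signs. Such a chain has at least $m/2$ incomplete cells. Since $m-3\ge m/2$, the number of vertices missed by $Z$ is at least
$$\frac e3(m-3)+\frac{2e}3\cdot\frac m2=\frac{(2m-3)e}{3}.$$
Letting $m$ grow, we obtain the first bound.

**Theorem 2.** *For every $\Gamma$ and every even $m\ge6$, the map just constructed has $q\ge4$ and $24me$ vertices, and each of its cycles misses at least $(2m-3)e/3$ vertices. Consequently $\rho_4\le35/36$.*

For $q=5$ we start from Grinberg's map on 44 vertices [1, Fig. 3]. We use only the following facts about it: it has $q=5$, three of its faces are hexagons with a common vertex, and all its other faces are pentagons or octagons.

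In its dual, let $A,y,y'$ be the three vertices of degree 6, and let $x,y,y',x'$ be consecutive neighbours of $A$. Deleting the edges $Ay$ and $Ay'$ leaves a disc $F$ with 41 triangles and boundary $Axyy'x'$. In $F$ the vertex $A$ has degree 4, and every other vertex has degree 5 or 8.

If $F$ is complete and $A$ is positive, (3) gives $k^+-k^-=-1$. Thus $k^+=1$ and $t=4$, so only one boundary edge has ends of equal sign. One of the paths $Axy$, $Ax'y'$ avoids that edge. Therefore:

$(**)$ *If $F$ is complete and $A$ is positive, then one of the paths $Axy$, $Ax'y'$ has signs $+,-,+$, and its ends are joined by a positive path in $F$.*

Replace each edge $AC$ of $\Gamma$, with its ends named in either order, by $m+1$ paths $Ax_jy_jC$ $(0\le j\le m)$ drawn side by side. Add the edges $y_{j-1}y_j$ $(1\le j\le m)$. This is the new skeleton. Fill each pentagon $Ax_{j-1}y_{j-1}y_jx_j$ with a copy $F_j$ of $F$, matching the letters. The $j$-th cell consists of $F_j$ and the triangle $y_{j-1}y_jC$.

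Each face of $\Gamma$ has become a face bounded by a 9-cycle $b_0\ldots b_8$. Inside it draw a 9-cycle $c_0\ldots c_8$, join $c_i$ to $b_i$ and $b_{i+1}$ (indices modulo 9), and add a vertex adjacent to all $c_i$. This gives a disc $J$ with 27 triangles. In all, the triangulation has $42me+27\cdot 2e/3=(42m+18)e$ triangles.

To verify that $q\ge5$, we note two properties of the discs $F$ and $J$:

1) every 3-cycle bounds a face, and every 4-cycle has a chord;

2) the boundary has no chord, and two boundary vertices with a common interior neighbour are adjacent.

For $J$ both are immediate. For $F$, property 1) is inherited from the dual of Grinberg's map, since the only 4-cycle having one deleted edge as a chord uses the other deleted edge.

To check 2) for $F$, work in the dual of Grinberg's map. The only common neighbours of $A$ and $y$ are $x$ and $y'$, and similarly for $A$ and $y'$. Any other two non-consecutive boundary vertices are non-consecutive neighbours of $A$, so they are not adjacent. If they have a common neighbour $z\ne A$, the resulting 4-cycle must have the chord $Az$. Then $z$ is next to both of them among the six neighbours of $A$. Hence $z$ is $y$ or $y'$, and is not interior to $F$.

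Now consider the skeleton. Removing all vertices $x_j$ from it leaves components that each consist of a vertex of $\Gamma$ and disjoint paths of its neighbours. In these components every 3-cycle bounds a face and every 4-cycle has a chord. Each removed vertex joins two different components, and no two removed vertices are adjacent or have the same pair of neighbours. So no cycle of length at most four in the skeleton uses a removed vertex. Also, the faces of the skeleton are bounded by induced cycles, so the inserted discs are induced subgraphs of the triangulation.

It remains to consider a cycle of length at most four through an interior vertex $u$ of an inserted disc. If the cycle stays in that disc, 1) applies. Otherwise it is a 4-cycle on which both neighbours of $u$ are boundary vertices, and 2) supplies a chord. Thus $q\ge5$.

In a chain of kind a), take $A$ and $C$ positive. Every $y_j$ is adjacent to $C$, so by $(**)$ each complete cell contains a positive path from $A$ to $C$. By $(*)$, at least $m-3$ cells are incomplete.

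In a chain of kind b), take $A$ positive and $C$ negative. For each complete $F_i$, use $(**)$ to choose $j(i)\in\{i-1,i\}$ such that $x_{j(i)}$ is negative and $y_{j(i)}$ is joined to $A$ by a positive path in $F_i$. We claim that the indices chosen for different discs differ by at least two.

Suppose instead that $i<i'$ and $j(i')\le j(i)+1$. Since $j(i)\le i\le j(i')$, the index $i$ equals $j(i)$ or $j(i')$. Thus $x_i$ is negative and $y_i$ is positive. Moreover, $y_i$ is equal or adjacent to each of $y_{j(i)}$ and $y_{j(i')}$. Hence there are two positive paths from $y_i$ to $A$, one in $F_i$ and one in the discs of index greater than $i$. They form a positive cycle with $x_i$ and $C$ on opposite sides. This contradicts the connectedness of the negative subgraph of $G'$ and proves the claim.

The chosen indices lie in $\{0,\ldots,m\}$, so at most $m/2+1$ of the discs $F_i$ are complete. Altogether, the number of vertices missed by $Z$ is at least
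$$\frac e3(m-3)+\frac{2e}3\Big(\frac m2-1\Big)=\frac{(2m-5)e}3 .$$

**Theorem 3.** *For every $\Gamma$ and every even $m\ge6$, the map just constructed has $q\ge5$ and $(42m+18)e$ vertices, and each of its cycles misses at least $(2m-5)e/3$ vertices. Consequently $\rho_5\le62/63$.*

For $q=3$ we use repeated substitution, as in [7]. A *fragment* is a map with one vertex removed and its three edges left dangling. Substituting a fragment for a vertex of a map gives a map, and a chosen dangling edge can be placed along any of the three edges at that vertex. A *crossing* of a fragment is a path that enters by one dangling edge and leaves by another. A cycle with vertices both in and outside a fragment meets it in a single crossing.

Take the triangulation on the vertices $0,\ldots,9$ whose faces are
$$012;\qquad 013,\ 167,\ 678,\ 246,\ 357,\ 049,\ 059,\ 489,\ 589;\qquad 024,\ 035,\ 126,\ 137,\ 468,\ 578 .$$
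Removing the vertex $012$ from its dual gives Tutte's fragment $T_1$ [10]. *Mark* the nine vertices of the middle group, and call the edge dual to $01$ *special*. We need the following form of Tutte's lemma (compare [11]): a crossing that avoids the special edge misses a marked vertex.

Suppose that it does not, and close the crossing to a cycle through $012$. Then $012$ and all marked triangles have corners of both signs. We may take $0$ and $1$ positive, so $2$ and $3$ are negative. By the triangle $167$ and the symmetry $(23)(45)(67)$, we may take $6$ negative. Then $246$ makes $4$ positive, and $049$ makes $9$ negative.

- If $8$ is negative, then $589$ and $678$ make $5$ and $7$ positive. All neighbours $0,1,5,7$ of the vertex $3$ are now positive.
- If $8$ is positive, then $5$ is negative, since $9$ needs a negative neighbour. Now $357$ makes $7$ positive, and all neighbours $0,1,4,7,8$ of the set $\{2,6\}$ are positive.

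In both cases the negative subgraph is disconnected, a contradiction.

Form $T_2$ from $T_1$ by substituting a second copy of $T_1$ for the vertex $013$, with the two special edges coinciding. It has 17 marked vertices. A crossing of $T_2$ that avoids the special edge misses at least two of them. Indeed, either it avoids the inner copy altogether, or it misses one marked vertex in the inner copy and one of the other eight.

Next take the prism over a heptagon, and call the seven edges between the two heptagons *spokes*. Its faces have weights $5,5$ and seven times $2$. By Grinberg's theorem, each side of a Hamiltonian cycle has total weight 12. So one side consists of both heptagons and one quadrilateral, and the cycle uses exactly two spokes. The same property of the pentagonal prism is familiar from the classical non-Hamiltonian maps.

Let $oo'$ be a spoke. Remove $o$, substitute $T_2$ for $o'$, and substitute $T_1$ for each of the other twelve vertices. Always place the special edge along the spoke. The resulting fragment $R$ has $17+12\cdot9=125$ marked and 84 unmarked vertices.

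A crossing of $R$ determines a cycle of the prism through $o$. There are three cases.

- This cycle is Hamiltonian. Then each of the five unused spokes accounts for at least two missed marked vertices.
- It misses $o'$, or at least two vertices. Then at least 17 marked vertices are missed.
- It misses exactly one vertex $w\ne o'$. Then nine marked vertices are missed at $w$, and at least one more at the other end of the unused spoke at $w$.

So every crossing of $R$ contains at most 115 marked vertices.

Let $R_0$ be a single vertex, and obtain $R_{k+1}$ from $R$ by substituting $R_k$ for every marked vertex. Then $R_k$ has at least $125^k$ vertices. If $\ell_k$ is the largest number of vertices in a crossing of $R_k$, then
$$\ell_0=1,\qquad \ell_{k+1}\le115\,\ell_k+84,$$
and hence $\ell_k\le2\cdot115^k-1$. A cycle within $R_{k+1}$ either lies in one copy of $R_k$ or has at most $125\ell_k+84<3\cdot115^{k+1}$ vertices. Joining the dangling edges of $R_k$ to a new vertex, we obtain the third bound by induction.

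**Theorem 4.** *For every $k\ge1$ there is a map with $n\ge125^k$ and $c\le3\cdot115^k$. Consequently $\sigma\le\log115/\log125$.*

We have not determined the three constants. The lower bounds known to us are $\rho_5\ge\rho_4\ge3/4$ [2] and $\sigma\ge0.8$ [12]. The proportion $1/3$ in our count of chains cannot be raised by choosing another planar graph $\Gamma$. By the four colour theorem, some signing of its vertices gives opposite signs to the ends of at least two thirds of the edges.

Finally, the freedom to choose $\Gamma$ lets us bound the faces. For maps with $q\ge4$ and faces of length at most 23, the bound obtained in [4] is $45/46$. Take $m=30$ in Theorem 2, and let $\Gamma$ run through arbitrarily large triangulations of maximum degree six. Each chain contributes $15\cdot6+15\cdot2=120$ triangles at each of its ends, so all degrees in $G'$ are at most 720.

**Corollary.** *There are arbitrarily large maps with $q\ge4$ whose faces all have length at most 720 and for which $c/n\le701/720<37/38$.*
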